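# Pickands' constants of Gaussian random fields in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_\alpha^{(N)}$ be Pickands' constant of the isotropic fractional Brownian field of index $\alpha\in(0,2)$ on $\mathbb R^N$. None of these constants is known when $N\ge2$. We prove that, for every fixed $\alpha$,
$$
\lim_{N\to\infty}N^{1/\alpha-1/2}\bigl(H_\alpha^{(N)}\bigr)^{1/N}=\sqrt{\frac{\alpha}{2\pi}}\Bigl(\frac{e^3\alpha}{2-\alpha}\Bigr)^{1/\alpha-1/2},
$$
and that the limit is an upper bound in every dimension. Both statements follow from a variational formula which holds, under mild growth conditions, for all isotropic variograms that are valid in every dimension. The proofs move the problem to a sphere, where Schoenberg's expansion connects it with the mixed $p$-spin model.

## 1. Introduction

Pickands [20] found the tail of the supremum of a stationary Gaussian process whose correlation behaves like $1-|t|^\alpha$ near the origin. His theorem was extended to random fields by Qualls and Watanabe [22], Piterbarg [21] and Chan and Lai [5], among others. For locally isotropic fields with $N$ parameters, the answer involves the constant
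$$
H_\alpha^{(N)}=\lim_{K\to\infty}K^{-N}\,\mathbb E\sup_{x\in[0,K]^N}e^{V(x)-\|x\|^\alpha},
$$
where $V$ is a centered Gaussian field with $V(0)=0$ and $\mathbb E(V(x)-V(y))^2=2\|x-y\|^\alpha$. The only known values are $H_1^{(1)}=1$ and $H_2^{(N)}=\pi^{-N/2}$. Estimating the others is an old problem, see Aldous ([3], Chapter J). Bounds were obtained by Shao [26], Harper [14] and Borovkov *et al.* [4], a simulation method by Dieker and Yakir [10], and an expansion around $\alpha=1$ by Delorme, Rosso and Wiese [9]. Most of this work concerns $N=1$, although in applications such as projection depth (Zuo [29]) $N$ grows with the dimension of the data.

Here we fix $\alpha\in(0,2)$ and determine how $H_\alpha^{(N)}$ depends on $N$. Theorem 3.6 shows that
$$
H_\alpha^{(N)}\le\Bigl(\frac{\alpha}{2\pi}\Bigr)^{N/2}\Bigl(\frac{e^3\alpha}{(2-\alpha)N}\Bigr)^{N(1/\alpha-1/2)}\qquad\text{for all }N\ge1,\tag{1.1}
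$$
and that the two sides agree up to a factor $e^{o(N)}$. Standard Gaussian comparisons give the power of $N$ in (1.1), but leave an undetermined factor which is exponential in $N$. To our knowledge, this factor had not been identified for any $\alpha<2$. Theorem 3.5 gives the corresponding limit for the generalized Pickands constants of isotropic Brown–Resnick fields (Kabluchko, Schlather and de Haan [17]).

Our starting point is the paper of Cheng and Xiao [8]. They showed that a non-smooth field on the sphere is governed by the Euclidean constant $H_\alpha^{(N)}$, and that smooth isotropic fields on the sphere become computable through Schoenberg's expansion of the covariance. We use the first observation in reverse, to compute the Euclidean constant on a sphere, and the second to carry out the computation. For the upper bound (Section 2), we lift the field to a large sphere and compare it with a hierarchy of fields with covariance $\langle x,y\rangle$. For the lower bound (Section 3), we show that a sphere whose radius is a large multiple of the correlation length already determines the constant on the exponential scale, uniformly in $N$. On this sphere we compare the field with one whose covariance is $\sum b_n\langle x,y\rangle^n$.

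Several of our tools come from spin glass theory. The hierarchical comparison is due to Guerra [12], in the form given by Aizenman, Sims and Starr [2]. The lower bound uses the ground state formula of Chen and Sen [7] and Jagannath and Tobasco [16], and our optimality conditions are modeled on theirs. Fields with isotropic increments in high dimension were analyzed with the replica method by Fyodorov and Sommers [11], and rigorously by Klimovsky [18]. Huang and Sellke [15] studied large deviations of the ground state on the sphere. In these works the dimension grows while the rescaled domain stays bounded. For Pickands' constant the infinite volume limit comes first, and the field is not smooth.

Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and inner product, $B_R$ is the closed ball of radius $R$ about the origin of $\mathbb R^N$, and $|B|$ is the volume of $B$. Derivatives of concave functions are right derivatives, and $0\cdot\infty=0$.

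## 2. Pickands' constants in fixed dimension

### 2.1. Gaussian fields with isotropic increments

By Schoenberg [24], a continuous function $f$ with $f(0)=0$ defines a variogram $f(\|x\|^2)$ in every dimension exactly when it satisfies the first of the following conditions. We assume both throughout.

**(A1)** $f(t)=at+\int_{(0,\infty)}(1-e^{-st})\,\mu(ds)$, where $a\ge0$ and $\mu$ is a measure with $\int\min(s,1)\,\mu(ds)<\infty$.

**(A2)** $f(t)=O(t^\gamma)$ as $t\to0$ for some $\gamma\in(0,1]$, and $f(t)/\log^2t\to\infty$ as $t\to\infty$.

Such an $f$ is concave and strictly increasing. Let $V$ be the continuous centered Gaussian field on $\mathbb R^N$ with $V(0)=0$ and
$$
\mathbb E(V(x)-V(y))^2=2Nf\Bigl(\frac{\|x-y\|^2}{2N}\Bigr).
$$
Put $W(x)=V(x)-\frac12\operatorname{Var}V(x)$ and $M(B)=\sup_{x\in B}e^{W(x)}$.

Under the probability measure $e^{W(y)}d\mathbb P$, the field $W(\cdot+y)-W(y)$ has the original law of $W$. Hence (cf. [10, 17])
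$$
\mathbb E\,\Gamma(e^{W(\cdot+y)})=\mathbb E\,\Gamma(e^{W})\tag{2.1}
$$
for every measurable functional $\Gamma\ge0$ which is homogeneous of degree one. In particular, $B\mapsto\mathbb EM(B)$ is translation invariant and subadditive, so the generalized Pickands constant
$$
\mathcal H_N(f)=\lim_{K\to\infty}K^{-N}\,\mathbb EM([0,K]^N)
$$
exists. A change of scale gives
$$
\mathcal H_N(f)^{1/N}=2^{-1/2}N^{1/\alpha-1/2}\bigl(H_\alpha^{(N)}\bigr)^{1/N}\qquad\text{for }f(t)=t^{\alpha/2}.\tag{2.2}
$$

The next comparison is a variant of the Sudakov–Fernique inequality (see Mourtada [19] for the case of equal weights). We include the short proof.

**Lemma 2.1.** *Let $(X_i)$ and $(X_i')$ be countable centered Gaussian families such that $\Delta_{ij}:=\mathbb E(X_i'-X_j')^2-\mathbb E(X_i-X_j)^2\ge0$ for all $i,j$. Then, for any constants $a_i>0$,*
$$
\mathbb E\sup_i a_ie^{X_i-\operatorname{Var}X_i/2}\le\mathbb E\sup_i a_ie^{X_i'-\operatorname{Var}X_i'/2}.
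$$

**Proof.** We may assume that the families are finite and independent. Let $X(t)=\sqrt{1-t}\,X+\sqrt t\,X'$ and $Z_i=a_i\exp(X_i(t)-\operatorname{Var}X_i(t)/2)$. Let $\Gamma$ be the $\ell^r$ norm, with $r>1$. On the positive orthant, $\sum_jz_j\partial_{ij}\Gamma(z)=0$ and $\partial_{ij}\Gamma\le0$ for $i\ne j$. Gaussian integration by parts therefore gives
$$
\begin{aligned}
\frac{d}{dt}\mathbb E\,\Gamma(Z)&=\frac12\sum_{i,j}(\mathbb EX_i'X_j'-\mathbb EX_iX_j)\,\mathbb E[Z_iZ_j\partial_{ij}\Gamma(Z)]\\
&=-\frac14\sum_{i\ne j}\Delta_{ij}\,\mathbb E[Z_iZ_j\partial_{ij}\Gamma(Z)]\ge0.
\end{aligned}
$$
Integrate over $t\in[0,1]$ and let $r\to\infty$. ∎

We now define the functional that will give the limit. Let $\mathcal W$ be the class of continuous concave functions $w:[0,\infty)\to[0,\infty)$ which are constant on $[T,\infty)$ for some $T>0$. These are the functions
$$
w(t)=c+\int_{(0,T]}\min(t,v)\,m(dv),
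$$
where $c\ge0$ and $m$ is a measure with $\int v\,m(dv)<\infty$. For a continuous, concave, nondecreasing function $p$ with $p(0)=0$, set
$$
I(p,w)=c\,p'(0)+\int p\,dm.\tag{2.3}
$$
This is linear in $w$ and nondecreasing in $p$. If we write $p(v)=p'(\infty)v+\int\min(t,v)\,\nu(dt)$, then Tonelli's theorem gives
$$
I(p,w)=p'(\infty)w(\infty)+\int w\,d\nu.\tag{2.4}
$$
When $p$ is smooth on $(0,\infty)$, this reads
$$
I(p,w)=p'(T)w(T)+\int_0^T|p''|\,w\,dt.\tag{2.5}
$$

With $w\in\mathcal W$ we always associate $\phi(t)=t+w(t)$, and we define
$$
\mathcal P(p,w)=\frac12\Bigl\{I(p,w)+\int_0^T\frac{dt}{\phi(t)}-\log\bigl(2\pi e\,\phi(T)\bigr)\Bigr\}\in(-\infty,\infty].\tag{2.6}
$$
The value does not change when $T$ is increased.

### 2.2. Upper bound

We first replace the large cube by a quadratic penalty.

**Lemma 2.2.** *For every $\varepsilon>0$,*
$$
\mathcal H_N(f)\le\Bigl(\frac{\varepsilon}{2\pi}\Bigr)^{N/2}\,\mathbb E\sup_{x\in\mathbb R^N}e^{W(x)-\varepsilon\|x\|^2/2}.
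$$

**Proof.** Let $M_\varepsilon(y)=\sup_xe^{W(x)-\varepsilon\|x-y\|^2/2}$. By (2.1), its mean does not depend on $y$. Taking for $x$ a maximizer of $W$ in $[0,K]^N$, we see that
$$
\int_{[-r,K+r]^N}M_\varepsilon(y)\,dy\ge M([0,K]^N)\int_{[-r,r]^N}e^{-\varepsilon\|y\|^2/2}\,dy.
$$
Take expectations, divide by $K^N$, and let $K\to\infty$ and then $r\to\infty$. ∎

Next we recall the cascades of Ruelle [23]. Fix $1=\zeta_0<\zeta_1<\dots<\zeta_n$. Let $\Phi\ge0$ be a function of independent standard Gaussian vectors $z_0,\dots,z_n$. We write $[\![\Phi]\!]$ for the number obtained by taking the $L^{\zeta_n}$ norm in $z_n$, then the $L^{\zeta_{n-1}}$ norm in $z_{n-1}$, and so on down to $z_0$. This iterated norm factorizes over functions of disjoint sets of coordinates.

Consider the rooted tree whose leaves are $\tau\in\mathbb N^n$. Label the children of each vertex of depth $k-1$ by the points of an independent Poisson process on $(0,\infty)$ with intensity $\zeta_ks^{-1-\zeta_k}ds$. Let $v_\tau$ be the product of the labels on the path to $\tau$. Attach also an independent standard Gaussian vector to every vertex, including the root. Let $\Phi(\tau)$ be the value of $\Phi$ at the $n+1$ vectors on the path to $\tau$.

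**Lemma 2.3.** *There is $\kappa\in(0,\infty)$, depending only on $(\zeta_k)$, such that $\mathbb E\sup_\tau v_\tau\Phi(\tau)=\kappa\,[\![\Phi]\!]$ whenever $[\![\Phi]\!]<\infty$.*

**Proof.** Let $(s_j)$ be a Poisson process with intensity $\zeta_ks^{-1-\zeta_k}ds$, and let $Z_j\ge0$ be i.i.d. marks. Then
$$
\mathbb P\{\sup_js_jZ_j\le y\}=\exp(-y^{-\zeta_k}\mathbb EZ_1^{\zeta_k}).
$$
Thus $\sup_js_jZ_j$ has the law of $\|Z_1\|_{L^{\zeta_k}}F_k$, where $\mathbb P\{F_k\le y\}=\exp(-y^{-\zeta_k})$. Apply this at the depths $k=n,\dots,1$, conditionally on the Gaussian vectors at smaller depths. We obtain the claim with $\kappa=\prod_{k=1}^n\|F_k\|_{L^{\zeta_{k-1}}}$, which is finite because $\zeta_{k-1}<\zeta_k$. ∎

The main result of this section has no error term.

**Theorem 2.4.** *For every $N\ge1$ and $w\in\mathcal W$, we have $N^{-1}\log\mathcal H_N(f)\le\mathcal P(f,w)$.*

**Proof.** Fix $\varepsilon>0$ and a finite set $S\subset\mathbb R^N$. Choose $\delta>0$ such that $\|x-y\|^2\ge2N\delta$ for distinct $x,y\in S$, and let $p(t)=\min\{f(t),tf(\delta)/\delta\}$. Then $p\le f$ and $p'(0)<\infty$, and $p=f$ on $\{0\}\cup[\delta,\infty)$. Put $E_S=\mathbb E\max_{x\in S}e^{W(x)-\varepsilon\|x\|^2/2}$. We shall prove
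$$
\frac2N\log E_S+\log\frac{\varepsilon}{2\pi}\le2\mathcal P(p,w)+\varepsilon w(\infty).\tag{2.7}
$$
Since $\mathcal P(p,w)\le\mathcal P(f,w)$, the theorem follows by letting $S$ increase to a dense set, applying Lemma 2.2, and letting $\varepsilon\to0$.

It is enough to prove (2.7) when
$$
w(t)=c+\sum_{k=1}^nm_k\min(t,t_k),\qquad c,m_k>0,\quad t_1>\dots>t_n>t_{n+1}=0.
$$
Indeed, any $w\in\mathcal W$ is a uniform limit of larger functions of this form with the same $T$: interpolate linearly and add a small multiple of $1+\min(t,T)$. Enlarging $w$ decreases the integral in (2.6). Moreover, $I(p,\cdot)$ is continuous under uniform convergence by (2.4), because $p'(0)<\infty$.

Set $\zeta_k=1+m_1+\dots+m_k$. This is the slope of $\phi$ on $(t_{k+1},t_k)$, where $t_0=\infty$. For $1\le k\le n+1$, let $\lambda_k=p'(t_k)$ and $\theta_k=p(t_k)-\lambda_kt_k$. By concavity, $\lambda_k$ is nondecreasing in $k$, $\theta_k$ is nonincreasing with $\theta_{n+1}=0$, and
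$$
p(t)\le\theta_k+\lambda_kt\qquad\text{for all }t\ge0.\tag{2.8}
$$
Put $\lambda_0=0$ and $\sigma_k^2=\lambda_{k+1}-\lambda_k$. With $z_k=(z_k',z_k'',z_k''')\in\mathbb R^N\times\mathbb R\times\mathbb R$, define
$$
G=\sum_{k=0}^n\sigma_kz_k',\qquad G_0=\sum_{k=0}^n\sigma_kz_k'',\qquad Y=\sum_{k=1}^n\sqrt{N(\theta_k-\theta_{k+1})}\,z_k'''.
$$

For large $R$, lift $x\in S$ to the point $\hat x=(x,R-\rho_x)$, where $\rho_x=R-\sqrt{R^2-\|x\|^2}$. This point lies on the sphere of radius $R$ in $\mathbb R^{N+1}$. Taking the cascade independent of $V$, we compare
$$
X(x,\tau)=V(x)+RG_0(\tau),\qquad X'(x,\tau)=\bigl\langle(G(\tau),G_0(\tau)),\hat x\bigr\rangle+Y(\tau).
$$
Suppose that $\tau$ and $\tau'$ first differ at depth $k$, with $k=n+1$ if $\tau=\tau'$. Write $t=\|x-y\|^2/(2N)$. Then
$$
\begin{aligned}
\mathbb E(X(x,\tau)-X(y,\tau'))^2&=2R^2(\lambda_{n+1}-\lambda_k)+2Np(t),\\
\mathbb E(X'(x,\tau)-X'(y,\tau'))^2&=2R^2(\lambda_{n+1}-\lambda_k)+\lambda_k\|\hat x-\hat y\|^2+2N\theta_k.
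\end{aligned}
$$
The second quantity dominates the first, by (2.8) and $\|\hat x-\hat y\|^2\ge2Nt$.

Apply Lemma 2.1 conditionally on $(v_\tau)$, with weights $v_\tau e^{-\varepsilon\|x\|^2/2}$, and evaluate both sides by Lemma 2.3. After cancelling $\kappa e^{-R^2\lambda_{n+1}/2}$, we obtain
$$
E_S\,[\![e^{RG_0}]\!]\le[\![e^{Y-N\theta_1/2}]\!]\,\Bigl[\!\!\Bigl[e^{RG_0}\max_{x\in S}e^{\langle G,x\rangle-\rho_xG_0-\varepsilon\|x\|^2/2}\Bigr]\!\!\Bigr].\tag{2.9}
$$
The first factor on the right is
$$
\exp\Bigl\{\frac N2\sum_{k=1}^n(\zeta_k-1)(\theta_k-\theta_{k+1})\Bigr\}=\exp\Bigl\{\frac N2\sum_{k=1}^nm_k\theta_k\Bigr\}.
$$
Let $D=\sum_{k=0}^n\zeta_k\sigma_k^2$. Shifting each $z_k''$ by $R\zeta_k\sigma_k$ shows that, for any $\Phi\ge0$,
$$
[\![e^{RG_0}\Phi(G,G_0)]\!]=[\![e^{RG_0}]\!]\,[\![\Phi(G,G_0+RD)]\!].
$$
Hence $[\![e^{RG_0}]\!]$ cancels in (2.9). As $R\to\infty$, we have $\rho_x\to0$ and $R\rho_x\to\|x\|^2/2$. Dominated convergence, followed by maximization over all $x\in\mathbb R^N$, gives
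$$
E_S\le\exp\Bigl\{\frac N2\sum_{k=1}^nm_k\theta_k\Bigr\}\,\bigl[\!\bigl[e^{\|G\|^2/(2(D+\varepsilon))}\bigr]\!\bigr].
$$

Let $d_k=\varepsilon+\sum_{j=0}^k\zeta_j\sigma_j^2$ and $d_{-1}=\varepsilon$. For $y\in\mathbb R^N$, a Gaussian integration gives
$$
\bigl(\mathbb E\,e^{\zeta_k\|y+\sigma_kz_k'\|^2/(2d_k)}\bigr)^{1/\zeta_k}=(d_k/d_{k-1})^{N/(2\zeta_k)}\,e^{\|y\|^2/(2d_{k-1})}.
$$
Put $r_k=1/\zeta_k-1/\zeta_{k+1}$, with $1/\zeta_{n+1}=0$, so that $r_k>0$ and $\sum_{k=0}^nr_k=1$. Iterating the last identity, we find
$$
\frac2N\log E_S+\log\varepsilon\le\sum_{k=1}^nm_k\theta_k+\sum_{k=0}^nr_k\log d_k.\tag{2.10}
$$

We now use $\log d_k\le d_k\phi(t_{k+1})-1-\log\phi(t_{k+1})$. For any smooth function $q$ on $(0,\infty)$, summation by parts yields
$$
\sum_{k=j}^nr_k\,q(\phi(t_{k+1}))=\frac{q(\phi(t_{j+1}))}{\zeta_j}-\int_0^{t_{j+1}}q'(\phi(t))\,dt.
$$
The choice $q=\log$, $j=0$ gives
$$
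-\sum_{k=0}^nr_k\log\phi(t_{k+1})=\int_0^{t_1}\frac{dt}{\phi}-\log\phi(t_1).
$$
The choice $q(y)=y$ gives $\zeta_j\sum_{k\ge j}r_k\phi(t_{k+1})=c+\sum_{k>j}m_kt_k$. Therefore
$$
\sum_{k=0}^nr_kd_k\phi(t_{k+1})=\varepsilon w(\infty)+c\lambda_{n+1}+\sum_{k=1}^nm_k\lambda_kt_k.
$$
Insert these identities in (2.10). Since $c\lambda_{n+1}+\sum_km_k(\theta_k+\lambda_kt_k)=I(p,w)$, we arrive at (2.7). ∎

## 3. Pickands' constants in high dimension

We now show that the best bound in Theorem 2.4 is attained as $N\to\infty$.

### 3.1. Preliminaries

By Schoenberg [25], the isotropic covariances that are valid on spheres of every dimension are the power series in $\langle x,y\rangle$ with nonnegative summable coefficients. The associated fields are the mixed $p$-spin models (cf. [8], Example 3.2). Their expected maximum is given by the following theorem, which rests on the work of Talagrand [27] and Chen [6].

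**Theorem 3.1 (Chen and Sen [7], Jagannath and Tobasco [16]).** *Let $\xi(q)=\sum_{n\ge0}b_nq^n$ be nonlinear, with $b_n\ge0$ and $\sum2^nb_n<\infty$. Let $X_N$ be the centered Gaussian field on $\mathbb S^{N-1}$ with covariance $N\xi(\langle x,y\rangle)$. Then*
$$
\lim_{N\to\infty}\frac2N\,\mathbb E\sup X_N=\inf_\Phi\Bigl\{\xi'(0)\Phi(0)+\int_0^1\Bigl(\xi''\Phi+\frac1\Phi\Bigr)dq\Bigr\},
$$
*where $\Phi$ ranges over the positive, continuous, nonincreasing, concave functions on $[0,1]$.*

The cited papers take $b_0=b_1=0$ and allow a deterministic external field. The statement above is equivalent. The constant term does not affect $\mathbb E\sup X_N$. By rotation invariance and the law of large numbers, the linear term acts as an external field of strength $\sqrt{b_1}$.

We also need the inequality of Vitale [28]: every bounded, separable, centered Gaussian process $Y$ satisfies
$$
\mathbb E\sup e^{Y-\operatorname{Var}Y/2}\le e^{\mathbb E\sup Y}.\tag{3.1}
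$$

The following lemma lets us exchange the limits in volume and dimension. It is a double sum estimate whose constants do not depend on $N$.

**Lemma 3.2.** *For every $\varepsilon>0$ there is $U_0=U_0(f,\varepsilon)$ such that, for all $U\ge U_0$, $N\ge1$ and $R=\sqrt{NU}$,*
$$
\mathcal H_N(f)\ge\frac{\mathbb EM(B_R)}{2\,|B_{(1+\varepsilon)R}|}.
$$

**Proof.** Write $B'=B_{(1+\varepsilon)R}$ and
$$
\mathcal A_y=\bigl\{M(B_R+y)>M(\mathbb R^N\setminus(B'+y))\bigr\}.
$$
On $\mathcal A_y$, the field $W$ attains its global maximum, and every maximizer lies in $B'+y$. Hence $\int\mathbf 1_{\mathcal A_y}\,dy\le|B'|$, and
$$
\int_{[0,K]^N}M(B_R+y)\mathbf 1_{\mathcal A_y}\,dy\le|B'|\,M([-R,K+R]^N).
$$
Taking expectations, using (2.1) and letting $K\to\infty$, we get
$$
\mathbb E[M(B_R)\mathbf 1_{\mathcal A_0}]\le|B'|\,\mathcal H_N(f).
$$
Since $\mathbb EM(B_R)\ge1$, it remains to show that $\mathbb E[M(B_R)\mathbf 1_{\mathcal A_0^c}]\le1/2$.

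Let $\Lambda$ be a maximal $\sqrt N$-separated subset of $\mathbb R^N$. The balls $C_z=z+B_{\sqrt N}$, $z\in\Lambda$, cover $\mathbb R^N$. Any ball of radius $r\sqrt N$ contains at most $(2r+1)^N$ points of $\Lambda$.

For $r\le1$, the ball $C_z$ can be covered by $(3/r)^N$ balls of radius $r\sqrt N$. By (A2), these have radius $O(\sqrt N\,r^\gamma)$ in the canonical metric of $V$. Dudley's entropy bound (Adler and Taylor [1], Theorem 1.3.3) therefore gives $\mathbb E\sup_{C_z}V\le C_1N$, where $C_1$ depends only on $f$.

With $Y(x,y)=(V(x)+V(y))/2$, we have
$$
\frac{W(x)+W(y)}2=Y(x,y)-\frac12\operatorname{Var}Y(x,y)-\frac N4f\Bigl(\frac{\|x-y\|^2}{2N}\Bigr).
$$
If $j=\lfloor\|z-z'\|/\sqrt N\rfloor\ge2$, it follows from (3.1) that
$$
\mathbb E\sqrt{M(C_z)M(C_{z'})}\le\exp\Bigl\{C_1N-\frac N4f\bigl((j-2)^2/2\bigr)\Bigr\}.
$$

On $\mathcal A_0^c$ we have $M(B_R)\le\sum\sqrt{M(C_z)M(C_{z'})}$, where the sum is over pairs such that $C_z$ meets $B_R$ and $C_{z'}\not\subset B'$. Such pairs have $j\ge\varepsilon\sqrt U-3$. For large $U$, the number of pairs with a given $j$ is at most $(2\sqrt U+3)^N(2j+3)^N\le j^{3N}$. Thus
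$$
\mathbb E[M(B_R)\mathbf 1_{\mathcal A_0^c}]\le\sum_{j\ge\varepsilon\sqrt U-3}\exp\Bigl\{N\Bigl(C_1+3\log j-\frac14f\bigl((j-2)^2/2\bigr)\Bigr)\Bigr\}.
$$
By (A2), for large $U$ each term is at most $j^{-2N}$, and the sum is at most $1/2$. ∎

For $w\in\mathcal W$, define
$$
g_w(v)=\int_0^\infty\frac{\min(t,v)}{\phi(t)^2}\,dt.
$$
We call $w$ *stationary* if $\mathcal P(f,w)<\infty$ and
$$
g_w\le f\ \text{ on }[0,\infty),\qquad I(f,w)=\int_0^\infty\frac{w}{\phi^2}\,dt.\tag{3.2}
$$
Since $\phi(t)\ge t$, we have $\int_v^\infty\phi^{-2}dt\le1/v$. Therefore
$$
g_w(v)\le g_w(1)+\log v\qquad\text{for }v\ge1.\tag{3.3}
$$

**Lemma 3.3.** *A stationary function exists.*

**Proof.** Choose $T\ge1$ such that $f(v)\ge f(1)+\log v$ for $v\ge T$. We minimize $\mathcal P(f,\cdot)$ over those $w\in\mathcal W$ which are constant on $[T,\infty)$. By (A2), the value at $w(t)=\min(t,1)^{1-\gamma/2}$ is finite. By (2.5),
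$$
2\mathcal P(f,w)\ge f'(T)w(T)-\log\bigl(2\pi e(T+w(T))\bigr),
$$
so a minimizing sequence is uniformly bounded. By Helly's theorem, a subsequence converges pointwise on $(0,\infty)$. Extend the limit $w$ to $0$ by continuity. By (2.5) and Fatou's lemma, $w$ is a minimizer.

For $\chi\in\mathcal W$ and $s>0$, definition (2.6) gives
$$
2\mathcal P(f,w+s\chi)-2\mathcal P(f,w)=s\Bigl\{I(f,\chi)-\int_0^\infty\frac{\chi\,dt}{\phi(\phi+s\chi)}\Bigr\}.\tag{3.4}
$$
Take $\chi=\min(\cdot,v)$ with $v\le T$, and let $s\downarrow0$. Monotone convergence gives $g_w(v)\le f(v)$. For $v>T$, the same inequality follows from (3.3) and the choice of $T$.

For $\chi=w$, identity (3.4) holds for all $|s|\le1/2$, and the integrand is dominated by the integrable function $2w/\phi^2$. Letting $s\to0$ from both sides gives the equality in (3.2). ∎

### 3.2. Limit formula

A stationary function tells us which field on the sphere to compare with $V$.

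**Lemma 3.4.** *Let $w$ be stationary and let $\eta>0$. Then, for all sufficiently large $U$,*
$$
\liminf_{N\to\infty}\frac2N\log\mathbb EM(B_{\sqrt{NU}})\ge2\int_\eta^U\frac{dt}{\phi}-\int_0^U\frac{t\,dt}{\phi^2}.
$$

**Proof.** Put
$$
A=\int_0^U\frac{t\,dt}{\phi^2},\qquad\delta=\int_0^\eta\frac{t\,dt}{\phi^2}>0,\qquad g_0(v)=\int_\eta^U\frac{\min(t,v)}{\phi(t)^2}\,dt.
$$
These are finite by (3.2), and $A\to\infty$ as $U\to\infty$. Let $f_1$ be obtained from $f$ by restricting $\mu$ to an interval $(0,s_1]$, so large that $0\le f-f_1\le\delta/2$. Define
$$
p=A(1-e^{-f_1/A}).
$$
Then $p$ is concave and nondecreasing, $p(0)=0$, and $p\le f$. We claim that, for large $U$,
$$
p\ge g_0\quad\text{on }[0,\infty).\tag{3.5}
$$

Since $g_0$ is linear on $[0,\eta]$, it suffices to consider $v\ge\eta$. For such $v$, set
$$
y=g_0(v)+\delta=\int_0^U\frac{\min(t,v)}{\phi(t)^2}\,dt.
$$
By (3.2) and (3.3), we have $y\le\min\{A,f(v)\}$ and $y\le f(1)+\log^+v$. By (A2), there is $y_0\ge2$, depending only on $f$, such that $y\ge y_0$ implies $f(v)\ge y^2$. Write $F=A(1-e^{-f(v)/A})$. There are three cases.

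- If $y\le y_0$, then $F\ge A(1-e^{-y/A})\ge y-y_0^2/(2A)$.
- If $y_0\le y\le A/2$, then $F\ge A(1-e^{-2y/A})\ge y$.
- If $y\ge\max(y_0,A/2)$, then $F\ge A-Ae^{-A/4}\ge y-Ae^{-A/4}$.

Thus $F\ge y-\delta/2$ for large $U$, uniformly in $v$. Since $p(v)\ge F-\delta/2$, this proves (3.5).

Now let
$$
\xi(q)=A-p(U(1-q))=A\exp\{-f_1(U(1-q))/A\}.
$$
By (A1), the function $q\mapsto-f_1(U(1-q))$ is entire, and its Taylor coefficients of positive order are nonnegative. Hence $\xi$ satisfies the hypotheses of Theorem 3.1.

Regard $X_N$ as a field on the sphere of radius $\sqrt{NU}$ in $\mathbb R^N$. It has variance $NA$, and
$$
\mathbb E(X_N(x)-X_N(y))^2=2Np\Bigl(\frac{\|x-y\|^2}{2N}\Bigr)\le\mathbb E(V(x)-V(y))^2.
$$
By Lemma 2.1 and Jensen's inequality,
$$
\log\mathbb EM(B_{\sqrt{NU}})\ge\mathbb E\sup X_N-NA/2.\tag{3.6}
$$

Given $\Phi$ as in Theorem 3.1, let $\psi(t)=U\Phi(1-t/U)$ for $t\le U$, and $\psi(t)=\psi(U)$ for $t\ge U$. Then $\psi\in\mathcal W$. By (2.5), the expression minimized in Theorem 3.1 equals $I(p,\psi)+\int_0^Udt/\psi$. By (3.5) and (2.4), this is at least
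$$
I(g_0,\psi)+\int_\eta^U\frac{dt}{\psi}=\int_\eta^U\Bigl(\frac{\psi}{\phi^2}+\frac1\psi\Bigr)dt\ge2\int_\eta^U\frac{dt}{\phi}.
$$
Together with (3.6), this proves the lemma. ∎

We can now identify the limit for a general variogram.

**Theorem 3.5.** *Let $f$ satisfy* (A1) *and* (A2). *Then*
$$
\lim_{N\to\infty}\frac1N\log\mathcal H_N(f)=\sup_{N\ge1}\frac1N\log\mathcal H_N(f)=\min_{w\in\mathcal W}\mathcal P(f,w),
$$
*and the minimum is attained at every stationary function.*

**Proof.** Let $w$ be stationary; such a function exists by Lemma 3.3. Fix $\varepsilon,\eta>0$. By Stirling's formula, $\frac2N\log|B_{\sqrt{NU}}|\to\log(2\pi eU)$ as $N\to\infty$. Note also that $2/\phi-t/\phi^2=w/\phi^2+1/\phi$. Hence, for large $U$, Lemmas 3.2 and 3.4 give
$$
\begin{aligned}
\liminf_{N\to\infty}\frac2N\log\mathcal H_N(f)\ge{}&\Bigl\{\int_0^U\frac{w}{\phi^2}\,dt+\int_0^U\frac{dt}{\phi}-\log(2\pi eU)\Bigr\}\\
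&-2\int_0^\eta\frac{dt}{\phi}-2\log(1+\varepsilon).
\end{aligned}
$$
As $U\to\infty$, the expression in braces tends to $2\mathcal P(f,w)$, by (3.2) and $\phi(U)/U\to1$. Since $\mathcal P(f,w)<\infty$, the function $1/\phi$ is integrable near $0$. Letting $\eta,\varepsilon\to0$ and using Theorem 2.4, we obtain
$$
\mathcal P(f,w)\le\liminf_{N\to\infty}\frac1N\log\mathcal H_N(f)\le\sup_N\frac1N\log\mathcal H_N(f)\le\inf_{\mathcal W}\mathcal P(f,\cdot).
$$
All these quantities are therefore equal. ∎

For fractional Brownian fields, the variational problem has an explicit solution.

**Theorem 3.6.** *Let $0<\alpha<2$. Then (1.1) holds for every $N\ge1$, and*
$$
\lim_{N\to\infty}N^{1/\alpha-1/2}\bigl(H_\alpha^{(N)}\bigr)^{1/N}=\sqrt{\frac{\alpha}{2\pi}}\Bigl(\frac{e^3\alpha}{2-\alpha}\Bigr)^{1/\alpha-1/2}.
$$

**Proof.** Let $h=\alpha/2$ and $f(t)=t^h$, which satisfies (A1) and (A2). Put $b=(1-h)/h$ and $T=b^{1/h}$. Define
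$$
\phi(t)=|f''(t)|^{-1/2}=\frac{t^{1-h/2}}{\sqrt{h(1-h)}}\quad(t\le T),\qquad\phi(t)=\phi(T)+t-T\quad(t\ge T).
$$
The left derivative of $\phi$ at $T$ is $(1-h/2)/(1-h)>1$. Hence $w(t)=\phi(t)-t$ belongs to $\mathcal W$, and $w(0)=0$. Moreover,
$$
\phi(T)=\frac{T}{1-h}=\frac{b^b}{h}=\frac1{f'(T)}.
$$

We check that $w$ is stationary. For $v\le T$,
$$
g_w'(v)=\int_v^\infty\frac{dt}{\phi^2}=f'(v)-f'(T)+\frac1{\phi(T)}=f'(v),
$$
so $g_w=f$ on $[0,T]$. For $v=T(1+y)$ with $y\ge0$, Bernoulli's inequality gives
$$
g_w'(v)=\frac{f'(T)}{1+(1-h)y}\le\frac{f'(T)}{(1+y)^{1-h}}=f'(v).
$$
Thus $g_w\le f$. The measure $m$ of $w$ is carried by $(0,T]$, so (2.3) and (2.4) give $I(f,w)=I(g_w,w)=\int_0^\infty w\phi^{-2}dt$. This is (3.2).

Direct integration gives
$$
\int_0^T\frac{dt}{\phi}=2b,\qquad\int_0^T\frac{t\,dt}{\phi^2}=(1-h)b,\qquad\int_T^\infty\frac{w}{\phi^2}\,dt=\frac{w(T)}{\phi(T)}=h.
$$
Since $hb=1-h$, it follows that $I(f,w)=2b-(1-h)b+h=b+1$. Therefore
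$$
2\mathcal P(f,w)=3b-b\log b+\log\frac{h}{2\pi}.
$$
In particular, $\mathcal P(f,w)$ is finite. Both assertions now follow from Theorem 3.5 and (2.2), because $b=(2-\alpha)/\alpha$. ∎

**Remark 3.7.**

- As $\alpha\uparrow2$, the right side of (1.1) tends to $\pi^{-N/2}$, the exact value of $H_2^{(N)}$.
- By the concavity of $f$, the variogram of $V$ on $\mathbb R^{N_1+N_2}$ dominates the sum of the corresponding variograms on $\mathbb R^{N_1}$ and $\mathbb R^{N_2}$. Lemma 2.1 then gives $\mathcal H_{N_1+N_2}(f)\ge\mathcal H_{N_1}(f)\mathcal H_{N_2}(f)$, in the spirit of Guerra and Toninelli [13]. Consequently, every term of the sequence in Theorem 3.6 lies between $H_\alpha^{(1)}$ and the limit.
- Theorem 3.1 carries no rate of convergence, so our proof does not determine the factor $e^{o(N)}$ by which the two sides of (1.1) differ.

We close with one non-smooth and one smooth example.

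**Example 3.1.** For Lévy's Brownian motion ($\alpha=1$), Theorem 3.6 and Remark 3.7 give
$$
1\le\sqrt N\,\bigl(H_1^{(N)}\bigr)^{1/N}\le\sqrt{\frac{e^3}{2\pi}}\approx1.788\qquad\text{for all }N,
$$
and the upper bound is the limit.

Consider the field $X$ on $\mathbb S^N$ with covariance $1-\frac2\pi\arccos\langle x,y\rangle$, which arises in the study of the projection median [29]. Let $\omega_N$ be the area of $\mathbb S^N$. By Theorem 2.4 of Cheng and Xiao [8], as $u\to\infty$,
$$
\mathbb P\Bigl\{\sup_{\mathbb S^N}X\ge u\Bigr\}\sim K_N\,\frac{u^{2N-1}e^{-u^2/2}}{\sqrt{2\pi}},\qquad K_N=\Bigl(\frac2\pi\Bigr)^N\omega_NH_1^{(N)}.
$$
Since $\omega_N^{1/N}\sim\sqrt{2\pi e/N}$, we conclude that
$$
K_N=\Bigl(\frac{2e^2+o(1)}{\pi N}\Bigr)^N\qquad\text{as }N\to\infty.
$$

**Example 3.2.** Suppose that $\lambda=f'(0)<\infty$. Then $V$ induces $\lambda$ times the Euclidean metric, and the volume term of the expected Euler characteristic suggests the value $(\lambda/2\pi)^{N/2}$ for $\mathcal H_N(f)$. Theorem 3.5 tells us exactly when this value is correct on the exponential scale:
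$$
\lim_{N\to\infty}\mathcal H_N(f)^{1/N}=\sqrt{\frac{\lambda}{2\pi}}\quad\Longleftrightarrow\quad f(t)\ge\log(1+\lambda t)\ \text{ for all }t\ge0.
$$
Indeed, the constant function $w=1/\lambda$ has $2\mathcal P(f,w)=\log(\lambda/2\pi)$ and $g_w(t)=\log(1+\lambda t)$. Both sides of the equality in (3.2) equal $1$. So $w$ is stationary if $f\ge g_w$. If instead $f(v)<g_w(v)$ for some $v$, then (3.4) with $\chi=\min(\cdot,v)$ and small $s>0$ shows that the minimum of $\mathcal P(f,\cdot)$ is strictly smaller.
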